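# The $p$-rank of Kummer covers of curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal X$ be a curve over an algebraically closed field of characteristic $p>0$, and let $f_1,\dots,f_r$ be nonzero rational functions on $\mathcal X$. We prove that, outside a set of degrees $n$ of arbitrarily small density, the $p$-rank of the tame cover $y_1^n=f_1,\dots,y_r^n=f_r$ is a polynomial in $n$ with periodic coefficients. For one function and almost all prime degrees, this gives a tame counterpart of the Deuring–Shafarevich formula. We deduce that the $p$-rank of $y^m=x^n+1$ is bounded for all but an arbitrarily small proportion of the pairs $(m,n)$. We also deduce that every curve of positive genus has tame cyclic covers whose Prym varieties have $p$-rank zero. In the degrees $p^h-1$, the $p$-ranks over $\bar{\mathbb F}_p$ are shown to satisfy a linear recurrence.

## 1. Introduction

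Let $\mathcal X$ be a nonsingular, projective, irreducible curve of genus $g$ over an algebraically closed field $\mathbb K$ of characteristic $p>0$. Its $p$-rank $\gamma(\mathcal X)$ is the $\mathbb F_p$-dimension of the group of $p$-torsion points on its jacobian. It is also the stable rank of Frobenius on $H^1(\mathcal X,\mathcal O)$.

The main general tool for computing this invariant is the Deuring–Shafarevich formula [17]. For a cyclic cover $\mathcal Y\to\mathcal X$ of degree $p$ with $s$ branch points, it reads
$$\gamma(\mathcal Y)=\gamma(\mathcal X)+(\gamma(\mathcal X)-1+s)(p-1).$$

In degree prime to $p$, the ramification does not determine the $p$-rank, as elliptic curves already show [7]. The general results in this case are bounds, averages, or statements about well-chosen covers. Raynaud found étale cyclic covers with ordinary Prym variety [15]. Tamagawa extended his method to ramified covers and computed the limiting average $p$-rank in exponent $p^h-1$ [18]. Bouw gave an upper bound and studied when generic covers attain it [5], and Blache recently determined the generic Newton polygon for all tame abelian covers of the line [2]. Bounds for the rank of the Cartier operator are due to Elkin [8].

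Exact formulas are available for curves of Fermat type $\mathcal F_{m,n}:y^m=x^n+1$. González treated certain prime degrees [9], and Bassa and Beelen treated the degrees $p^h-1$ [1]. Borges and Gonçalves expressed $\gamma(\mathcal F_{m,n})$ as a count of nonzero binomial coefficients modulo $p$, and evaluated the count in many families where $m$ and $n$ are built from powers of $p$ [3].

Here we consider an arbitrary base curve and typical degrees. Fix $f_1,\dots,f_r\in\mathbb K(\mathcal X)^\times$. For $n$ prime to $p$, let $\mathcal X_n$ be the nonsingular projective model of
$$y_1^n=f_1,\quad\dots,\quad y_r^n=f_r.$$
If it is reducible, its $p$-rank means the sum over its components. Every abelian cover of $\mathbb P^1$ of degree prime to $p$ is a quotient of such a curve.

For $0<\varepsilon<1$, let $\mathcal N_\varepsilon$ be the set of positive integers $n$ prime to $p$ such that
$$\operatorname{ord}_d(p)\ge\varepsilon d^{\varepsilon}\qquad\text{for every divisor } d \text{ of } n.$$
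These sets grow as $\varepsilon\to0$, and their lower density among the integers prime to $p$ tends to $1$ (Lemma A.2). Our main result is the following.

**Theorem 1.1.** *There is an integer $c=c(\mathcal X;f_1,\dots,f_r)\ge0$ with the following property. For each $\varepsilon\in(0,1)$, there exist an integer $N\ge1$ and, for each $d\mid N$, a polynomial $P_d(z)=cz^r+(\text{terms of lower degree})$ in $\mathbb Z[z]$, such that*
$$\gamma(\mathcal X_n)=P_{\gcd(n,N)}(n)\qquad\text{for all }n\in\mathcal N_\varepsilon.$$

We say that a statement holds for *almost all primes* if, for every $\varepsilon>0$, it fails for only $O(L^\varepsilon)$ primes up to $L$.

**Corollary 1.2.**

(i) *There is a polynomial $P\in\mathbb Z[z]$ with $P(1)=\gamma(\mathcal X)$ and $\gamma(\mathcal X_\ell)=P(\ell)$ for almost all primes $\ell$. In particular, the covers $y^\ell=f$ satisfy*
$$\gamma(\mathcal X_\ell)=\gamma(\mathcal X)+c(\ell-1)\qquad\text{for almost all primes }\ell.$$

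(ii) *For every prime $\ell\ne p$ and all large $j$, the $p$-rank $\gamma(\mathcal X_{\ell^j})$ is a polynomial in $\ell^j$ of degree at most $r$. Its coefficient of degree $r$ is $c$, independently of $\ell$.*

Some condition on the order of $p$ is necessary in Theorem 1.1 (Remark 4.1). The next result needs no such condition. Its second part shows that the exponential shape of the formula for degree $p^h-1$ in [1] and [3] is a general phenomenon.

**Theorem 1.3.**

(i) *There is $\delta>0$ such that $\gamma(\mathcal X_n)=cn^r+O(n^{r-\delta})$ for all $n$ prime to $p$.*

(ii) *If $\mathbb K=\bar{\mathbb F}_p$, then $\sum_{h\ge1}\gamma(\mathcal X_{p^h-1})z^h$ is a rational function.*

For curves of Fermat type, the polynomials turn out to be constant.

**Theorem 1.4.** *For each $\varepsilon\in(0,1)$, there is $N=N(p,\varepsilon)$ such that*
$$\gamma(\mathcal F_{m,n})=\gamma\big(\mathcal F_{\gcd(m,N),\,\gcd(n,N)}\big)\qquad\text{whenever }\operatorname{lcm}(m,n)\in\mathcal N_\varepsilon.$$
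*Hence $\gamma(\mathcal F_{m,n})$ is bounded outside a set of pairs of arbitrarily small upper density, and the Fermat curve $\mathcal F_{\ell,\ell}$ has $p$-rank zero for almost all primes $\ell$.*

The value $c=0$ occurs over every base. This gives the extreme opposite to Raynaud's ordinary Prym varieties.

**Theorem 1.5.** *Every curve $\mathcal X$ of genus $g\ge1$ has a nonconstant function $f$ of degree at most $g^2+g+1$ with the following property. For almost all primes $\ell$, the cover $y^\ell=f$ is irreducible and has the same $p$-rank as $\mathcal X$. Thus its Prym variety has $p$-rank zero.*

Table 1 compares the two kinds of degrees in a few cases.

**Table 1.** Some $p$-ranks in degree $n$.

| Curve | $n=p^h-1$ | $n=\ell$, almost all primes | Reference |
|---|---|---|---|
| $y^n=x^n+1$ | $\big(\frac{p(p+1)}2\big)^h-3(p^h-1)$ | $0$ | [1], Theorem 1.4 |
| $(x^n-1)(y^n-1)=\mu$, $\mu$ general | $(p^h-2)^2$ | $(\ell-1)^2$ | Theorem 4.2 |
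| $(x^n-1)(y^n-1)=-1$, $p=3$ | $8^h-4\cdot3^h+4$ | $4(\ell-1)$ | Corollary 4.3 |

Theorem 1.1 is an analogue of the polynomial periodicity of Betti numbers of abelian covers, due to Sarnak and Adams [16] and Hironaka [11]. There one studies torsion points on algebraic sets of characters. The sets of characters on which the $p$-rank jumps are not algebraic: in the last row of Table 1, the relevant set is the Sierpiński carpet.

Our proof replaces algebraic equations by a minimum principle. We choose an iterate of Frobenius of least possible rank, and use a theorem of Bourgain [4] to show that most Frobenius orbits of characters pass through the region where that rank is attained. Equidistribution of such orbits was applied to valuations of Jacobi sums by Griffon [10] and Ulmer [19]. The descent to smaller subtori resembles Lawrence's finiteness theorem for subgroups of a torus [13].

Section 2 sets up the Frobenius action and recalls Bourgain's estimate. Section 3 proves Theorem 1.1, Corollary 1.2 and Theorem 1.3. Section 4 treats curves of Fermat type, and Section 5 treats arbitrary base curves and abelian covers of the line. The sets $\mathcal N_\varepsilon$ are studied in the appendix.

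## Notation

- $\mathbb T=\mathbb R^r/\mathbb Z^r$, and $\mathbb T[n]$ is its $n$-torsion subgroup.
- $\mathbb T_\varepsilon$ is the set of torsion points of $\mathbb T$ whose order lies in $\mathcal N_\varepsilon$.
- Each $\xi\in\mathbb Z^r$ is viewed as a homomorphism $\mathbb T\to\mathbb R/\mathbb Z$, and $\mathbf e(u)=e^{2\pi iu}$.
- A *subtorus* is a closed connected subgroup of $\mathbb T$. A *torsion coset* is the translate of a subtorus by a torsion point.
- $f^a=\prod f_i^{a_i}$ for $a\in\mathbb Z^r$, and $D(t)=\sum t_i\operatorname{div}(f_i)$ for $t\in\mathbb R^r$.
- $S$ is the set of zeros and poles of the $f_i$, and $v_Q=(\operatorname{ord}_Qf_1,\dots,\operatorname{ord}_Qf_r)\in\mathbb Z^r$ for $Q\in S$.
- Floors $\lfloor\cdot\rfloor$ and fractional parts $\{\cdot\}$ of vectors and divisors are taken coefficientwise.

## 2. Preliminaries

For $t\in\mathbb R^r$, set
$$V(t)=H^1\big(\mathcal X,\mathcal O(\lfloor D(t)\rfloor)\big).$$
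For $m\ge0$, we have $p^m\lfloor D(t)\rfloor\le\lfloor D(p^mt)\rfloor$. Hence $u\mapsto u^{p^m}$ induces a $p^m$-linear map
$$\Phi_m(t):V(t)\longrightarrow V(p^mt).$$
Let $\rho_m(t)$ be its rank, so that $\rho_0(t)=\dim V(t)$.

For $a\in\mathbb Z^r$, multiplication by $f^a$ identifies $V(t+a)$ with $V(t)$, compatibly with these maps. Thus $\rho_m$ is a function on $\mathbb T$. Since $\Phi_{j+m}(t)=\Phi_m(p^jt)\circ\Phi_j(t)$, we have
$$\rho_{j+m}(t)\le\min\{\rho_j(t),\ \rho_m(p^jt)\}.\tag{2.1}$$
Define
$$\gamma(t)=\min_{m\ge0}\rho_m(t).$$
This function is bounded, because $\lfloor D(t)\rfloor$ takes finitely many values on $[0,1)^r$. At points of order prime to $p$, its values are the generalized Hasse–Witt invariants of [5, 14, 18]. The following decomposition is standard.

**Lemma 2.1.** *Let $n_1,\dots,n_r$ be prime to $p$, and let $A=\prod_i\frac1{n_i}\mathbb Z/\mathbb Z\subset\mathbb T$. The cover $\pi:\mathcal Y\to\mathcal X$ given by $y_i^{n_i}=f_i$ satisfies*
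$$\gamma(\mathcal Y)=\sum_{t\in A}\gamma(t).$$

*Proof.* Represent the points of $A$ in $[0,1)^r$, and write $y^{(t)}=\prod y_i^{n_it_i}$. The group $\prod\mu_{n_i}$ acts on these monomials by distinct characters. For $u\in\mathbb K(\mathcal X)$, the function $uy^{(t)}$ is regular above a point exactly when $\operatorname{div}(u)+D(t)\ge0$ at that point. Therefore
$$\pi_*\mathcal O_{\mathcal Y}=\bigoplus_{t\in A}\mathcal O(\lfloor D(t)\rfloor)\,y^{(t)},\qquad H^1(\mathcal Y,\mathcal O)=\bigoplus_{t\in A}V(t).$$
The identity $(uy^{(t)})^{p^m}=u^{p^m}f^{\lfloor p^mt\rfloor}y^{(\{p^mt\})}$ shows that the $m$-th power of Frobenius acts on $V(t)$ as $\Phi_m(t)$. Multiplication by $p$ permutes $A$, so the total rank is $\sum_{t\in A}\rho_m(t)$. Now let $m\to\infty$. ∎

We use three elementary facts about a torsion coset $C=t_0+B$, with $B$ a subtorus.

- **(T1)** The intersection of two torsion cosets is a finite disjoint union of torsion cosets.
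- **(T2)** If $\xi\in\mathbb Z^r$ is nonconstant on $C$, then $C\cap\ker\xi$ is a finite union of torsion cosets of smaller dimension.
- **(T3)** If $e$ is the order of $t_0$ in $\mathbb T/B$, then $\#(C\cap\mathbb T[n])$ is $n^{\dim C}$ when $e\mid n$, and $0$ otherwise.

The first two hold because a closed subgroup of $\mathbb T$ has finitely many components, each a torsion coset. The third follows from $\mathbb T\cong B\times\mathbb T/B$.

The only deep result that we need is the following.

**Theorem 2.2 (Bourgain [4]).** *For every $\alpha>0$, there is $\beta>0$ with the following property. For every sufficiently large integer $d$, every subgroup $H\le(\mathbb Z/d\mathbb Z)^\times$ with $\#H>d^\alpha$, and every $a$ prime to $d$,*
$$\Big|\sum_{u\in H}\mathbf e(au/d)\Big|\le d^{-\beta}\,\#H.$$

## 3. The $p$-rank of Kummer covers

Let $C$ be a torsion coset. For $m\ge0$, put
$$C^{(m)}=\{t\in C\mid p^mv_Q(t)\ne0\text{ for each }Q\in S\text{ such that }v_Q\text{ is nonconstant on }C\}.$$
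This is a dense open subset of $C$.

The rank $\rho_m(t)$ depends only on the divisors $\lfloor D(t)\rfloor$ and $\lfloor p^mD(t)\rfloor$. Lift a neighborhood in $C$ of a point of $C^{(m)}$ to $\mathbb R^r$. Each coefficient of $D(t)$ and of $p^mD(t)$ is then either constant on this neighborhood or nonintegral at the given point. Hence $\rho_m$ is locally constant on $C^{(m)}$. Define
$$c(C)=\min\{\rho_m(t)\mid m\ge0,\ t\in C^{(m)}\},\qquad c=c(\mathbb T).\tag{3.1}$$
In particular, if some $\rho_m$ is at most $b$ on a nonempty open subset of $C$, then $c(C)\le b$.

**Lemma 3.1.** *There is a nonempty open set $\Omega\subseteq C$ for which the following hold.*

(i) *If $t\in C^{(0)}$ has finite order prime to $p$, then $\gamma(t)\ge c(C)$.*

(ii) *If $p^jt\in\Omega$ for some $j\ge0$, then $\gamma(t)\le c(C)$.*

*Proof.* If $t$ has order prime to $p$, then $p^mv_Q(t)=0$ is equivalent to $v_Q(t)=0$. So the point in (i) lies in every $C^{(m)}$, and $\rho_m(t)\ge c(C)$ for all $m$.

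The minimum in (3.1) is attained for some $m$. By local constancy, $\rho_m=c(C)$ on a nonempty open set $\Omega\subseteq C$. If $p^jt\in\Omega$, then (2.1) gives $\gamma(t)\le\rho_{j+m}(t)\le\rho_m(p^jt)=c(C)$. ∎

We next describe the orbits that miss $\Omega$.

**Lemma 3.2.** *Let $C$ be a torsion coset of positive dimension, and let $\Omega\subseteq C$ be open and nonempty. The points $t\in C\cap\mathbb T_\varepsilon$ with $p^jt\notin\Omega$ for all $j\ge0$ lie in finitely many torsion cosets properly contained in $C$.*

*Proof.* We may assume that $C$ meets $\mathbb T_\varepsilon$. Then $C=t_0+B$ with $t_0$ of order prime to $p$. Choose $q=p^b$, $b\ge1$, with $qt_0=t_0$. Multiplication by $q$ preserves $C$.

Take a continuous function $\varphi$ on $C$, vanishing outside $\Omega$, whose mean for the translated Haar measure is $1$. By the Stone–Weierstrass theorem, there is a finite sum
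$$\psi(t)=a_0+\sum_{\xi\in\Xi}a_\xi\,\mathbf e(\xi(t))$$
with $|\psi-\varphi|\le\frac14$ on $C$, where each $\xi\in\Xi$ is nonconstant on $C$. Taking means gives $|a_0|\ge\frac34$.

Let $t$ be as in the statement. Then $|\psi|\le\frac14$ on the finite orbit $O=\{q^jt\mid j\ge0\}$. Averaging $\psi$ over $O$, we find $\xi\in\Xi$ such that
$$\Big|\frac1{\#O}\sum_{t'\in O}\mathbf e(\xi(t'))\Big|\ge\eta,\qquad\text{where }\eta=\Big(1+2\sum_{\xi\in\Xi}|a_\xi|\Big)^{-1}.\tag{3.2}$$

Write $\xi(t)=a/d$ in lowest terms. The average in (3.2) is the average of $\mathbf e(au/d)$ over $u\in H$, where $H=\langle q\rangle\le(\mathbb Z/d\mathbb Z)^\times$. Since $d$ divides the order of $t$,
$$\#H\ge\operatorname{ord}_d(p)/b\ge\varepsilon d^\varepsilon/b.$$
For large $d$, Theorem 2.2 with $\alpha=\varepsilon/2$ contradicts (3.2). So $d\le d_0$, where $d_0$ does not depend on $t$.

It follows that $t$ belongs to $\bigcup_{\xi\in\Xi}C\cap\ker(d_0!\,\xi)$, and (T2) completes the proof. ∎

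**Theorem 3.3.** *Fix $\varepsilon\in(0,1)$.*

(i) *For each torsion coset $C$ of positive dimension, there is a finite union $Z\subset C$ of torsion cosets of smaller dimension such that $\gamma(t)=c(C)$ for all $t\in(C\setminus Z)\cap\mathbb T_\varepsilon$.*

(ii) *There are proper torsion cosets $C_1,\dots,C_k\subset\mathbb T$ and integers $b_1,\dots,b_k$ such that*
$$\gamma(t)=c+\sum_{j=1}^kb_j\mathbf 1_{C_j}(t)\qquad\text{for all }t\in\mathbb T_\varepsilon.$$

*Proof.* For (i), take $\Omega$ from Lemma 3.1. Let $Z$ be the union of $C\setminus C^{(0)}$ and the cosets supplied by Lemma 3.2. By (T2), it has the required form. On $(C\setminus Z)\cap\mathbb T_\varepsilon$, both inequalities of Lemma 3.1 apply.

For (ii), we prove the following by induction on $\dim C$: on $\mathbb T_\varepsilon$, the function $\gamma\mathbf 1_C$ is an integral combination of indicator functions of torsion cosets contained in $C$. This is clear for a point. Otherwise, (i) gives
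$$\gamma\mathbf 1_C=c(C)\mathbf 1_C+(\gamma-c(C))\mathbf 1_Z\qquad\text{on }\mathbb T_\varepsilon.$$
By inclusion–exclusion and (T1), $\mathbf 1_Z$ is an integral combination of indicator functions of torsion cosets contained in $Z$. The induction hypothesis applies to each of them. The case $C=\mathbb T$ is (ii). ∎

*Proof of Theorem 1.1.* The set $\mathcal N_\varepsilon$ is closed under taking divisors, so $\mathbb T[n]\subset\mathbb T_\varepsilon$ for $n\in\mathcal N_\varepsilon$. Let $e_j$ be the integer attached to $C_j$ in (T3). Lemma 2.1 and Theorem 3.3(ii) give
$$\gamma(\mathcal X_n)=cn^r+\sum_{j:\ e_j\mid n}b_j\,n^{\dim C_j}.$$
Take $N=\operatorname{lcm}(e_1,\dots,e_k)$. ∎

*Proof of Corollary 1.2.* Let $\varepsilon<\frac12$. By Lemma A.1(i), we have $\gamma(\mathcal X_\ell)=P_1(\ell)$ for all but $O(L^{2\varepsilon})$ primes $\ell\le L$. The polynomials $P_1$ obtained from two such values of $\varepsilon$ agree at infinitely many primes, so they are equal. Since $1\in\mathcal N_\varepsilon$, we have $P_1(1)=\gamma(\mathcal X)$. This proves (i).

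For (ii), all powers of $\ell$ lie in a single $\mathcal N_\varepsilon$ by Lemma A.1(ii), and $\gcd(\ell^j,N)$ is eventually constant. ∎

*Proof of Theorem 1.3.* (i) Apply Lemma 3.1 to $C=\mathbb T$. The points of $\mathbb T[n]$ with $\gamma(t)<c$ lie outside $\mathbb T^{(0)}$, so there are $O(n^{r-1})$ of them.

For some $b\ge1$, the set $\Omega$ contains all points whose base-$p$ expansion begins with a certain block of $b$ digit vectors. Let $j$ be maximal with $p^{bj}\le n$. If $\gamma(t)>c$, then none of the first $j$ blocks of $t$ is this block. Such points lie in $(p^{br}-1)^j$ cubes of side $p^{-bj}$, each of which contains at most $(2np^{-bj})^r$ points of $\mathbb T[n]$. Their number is therefore at most
$$2^rn^r(1-p^{-br})^j=O(n^{r-\delta})$$
for some $\delta\in(0,1)$. Since $\gamma$ is bounded, Lemma 2.1 gives the result.

(ii) Choose a finite field $\mathbb F_q$ over which $\mathcal X$, the $f_i$ and all points of $S$ are defined. Let $M=\max_Q\sum_i|\operatorname{ord}_Qf_i|$. Let $\mathcal E$ be the finite set of divisors supported on $S$ with integer coefficients in $[-M,M]$. For $E\in\mathcal E$, let $W(E)$ be the finite group $H^1(\mathcal X/\mathbb F_q,\mathcal O(E))$.

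Consider a word $w=a_1\cdots a_h$ with letters in $\{0,\dots,p-1\}^r$, and put $e=\sum a_jp^{h-j}\in\mathbb Z^r$. Define
$$\sigma_w:\mathcal E\to\mathcal E,\qquad \sigma_w(E)=\big\lfloor(D(e)+E)/p^h\big\rfloor.$$
Let $\phi_{w,E}:W(\sigma_wE)\to W(E)$ be induced by $u\mapsto u^{p^h}f^e$. The *state* of $w$ consists of the map $\sigma_w$, the maps $\phi_{w,E}$, and the set $I_w=\{i\mid e_i=p^h-1\}$. There are finitely many states. For a letter $a$, we have
$$\sigma_{wa}=\sigma_w\circ\sigma_a,\qquad\phi_{wa,E}=\phi_{a,E}\circ\phi_{w,\sigma_aE},\qquad I_{wa}=I_w\cap I_a.$$
So the state of $wa$ is determined by $a$ and the state of $w$.

The words of length $h$ with $I_w=\emptyset$ correspond bijectively to the points $t=e/(p^h-1)$ of $\mathbb T[p^h-1]$. For such a word, $\sigma_w(E)=E$ holds exactly when every coefficient of $D(t)-E$ lies in $[0,1]$. Hence $E=\lfloor D(t)\rfloor$ is the largest fixed point of $\sigma_w$. For this $E$, the map $\phi_{w,E}$ is $\Phi_h(t)$ over $\mathbb F_q$, and its high iterates have images of cardinality $q^{\gamma(t)}$. Thus $\gamma(t)$ is determined by the state of $w$.

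Let $\mathsf A$ be the matrix that counts the one-letter transitions between states. By Lemma 2.1, $\gamma(\mathcal X_{p^h-1})=\mathsf u^{\top}\mathsf A^{h-1}\mathsf v$ for fixed integer vectors $\mathsf u$ and $\mathsf v$. The generating series is therefore rational. ∎

The finite-state argument in (ii) is in the spirit of Christol's theorem [6].

## 4. Formulas for the $p$-rank of Fermat-type curves

Throughout this section, $\mathcal X=\mathbb P^1$ and $r=2$.

*Proof of Theorem 1.4.* Take $f_1=x$ and $f_2=x+1$. The cover $y_1^n=f_1$, $y_2^m=f_2$ is $\mathcal F_{m,n}$. Put $t_3=-t_1-t_2$ and
$$s(t)=\{t_1\}+\{t_2\}+\{t_3\}\in\{0,1,2\}.$$
The divisor $\lfloor D(t)\rfloor$ has degree $-s(t)$. So $V(t)=0$ unless $s(t)=2$.

We claim that $c(C)=0$ for every torsion coset $C$ of positive dimension. For $C=\mathbb T$, the space $V(t)$ vanishes on the open triangle $t_1,t_2>0$, $t_1+t_2<1$.

Suppose that $\dim C=1$. Choose a coordinate $t_i$ that is nonconstant on $C$, and a point of $C$ where it vanishes. The function $s$ is constant on a short arc on each side of this point. On one of these arcs, $\{t_i\}$ tends to $0$ at the point. If $s=2$ there, then the other two fractional parts tend to $1$. They must then tend to $0$ on the opposite arc, where consequently $s=1$. In either case, $V(t)$ vanishes on an open arc, which proves the claim.

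Applying Theorem 3.3(i) to $\mathbb T$, and then to the resulting one-dimensional cosets, we see that $\{t\in\mathbb T_\varepsilon\mid\gamma(t)\ne0\}$ is finite. Let $N$ be the least common multiple of the orders of its points. If $\operatorname{lcm}(m,n)\in\mathcal N_\varepsilon$, then only $N$-torsion points contribute in Lemma 2.1, and the formula follows. The remaining assertions follow from Lemmas A.2 and A.1(i), since $\mathcal F_{1,1}$ is rational. ∎

**Remark 4.1.** No integer $N$ works for all degrees. Given $N$, take a prime $h>\max\{N,2\}$ and put $n=(p^h-1)/(p-1)$. Every prime factor of $n$ is at least $h$, so $\gcd(n,N)=1$. By the proof of [3, Theorem 3.1], $\gamma(\mathcal F_{n,n})$ is the number of pairs $1\le i<j\le n-1$ with $\binom{j(p-1)}{i(p-1)}\not\equiv0\pmod p$. The pair $(1,p+1)$ is one of them, so $\gamma(\mathcal F_{n,n})>0$.

The next family shows that the polynomials depend on the position of the branch points. For $\mu\in\mathbb K\setminus\{0,1\}$, let
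$$\mathcal G_n:(y_1^n-1)(y_2^n-1)=\mu.$$
This is the cover attached to $f_1=1+x$ and $f_2=1+\mu/x$. Call a pair $(a,b)\in\{0,\dots,p-1\}^2$ *good* if
$$H_{a,b}(\mu)=\sum_i\binom ai\binom bi\mu^i\ne0.$$

**Theorem 4.2.** *The curve $\mathcal G_n$ has genus $(n-1)^2$. Its $p$-rank is the number of pairs $1\le i,j\le n-1$ such that, in every position, the base-$p$ digits of $i/n$ and $j/n$ form a good pair. If there are $s$ good pairs, then*
$$\gamma(\mathcal G_{p^h-1})=s^h-4p^h+4.$$
*For all but finitely many $\mu$, every $\mathcal G_n$ with $p\nmid n$ is ordinary.*

*Proof.* If $t_1=0$ or $t_2=0$, then $V(t)=0$. For $t\in(0,1)^2$, we have $\lfloor D(t)\rfloor=-(0)-(\infty)$, so
$$V(t)=\mathbb K[x,x^{-1}]\big/\big(x\mathbb K[x]+x^{-1}\mathbb K[x^{-1}]\big)$$
is spanned by $1$. This gives the genus.

Suppose that also $\{pt\}\in(0,1)^2$, and put $(a,b)=\lfloor pt\rfloor$. Then $\Phi_1(t)$ sends $1$ to the constant term of $f_1^af_2^b$, which is $H_{a,b}(\mu)$. The description of the $p$-rank now follows from Lemma 2.1.

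For $n=p^h-1$, the digits of $i/n$ repeat the $h$ digits of $i$. So we count words of $h$ good pairs, and discard those in which one coordinate is constantly $0$ or constantly $p-1$. There are $4p^h-4$ words of the latter kind. All of them consist of good pairs, because $H_{a,b}=H_{b,a}$, $H_{0,b}=1$ and $H_{p-1,b}=(1-\mu)^b$. This gives the formula.

Finally, each $H_{a,b}$ is a nonzero polynomial, so every pair is good for all but finitely many $\mu$. ∎

**Corollary 4.3.** *If $p=3$ and $\mu=-1$, then $\gamma(\mathcal G_{3^h-1})=8^h-4\cdot3^h+4$, and $\gamma(\mathcal G_\ell)=4(\ell-1)$ for almost all primes $\ell$.*

*Proof.* The only pair that is not good is $(1,1)$, which gives the first formula. Moreover, $\rho_1=0$ on the square $\Omega=(\frac13,\frac23)^2$. So $c(B)=0$ for every subtorus $B$ meeting $\Omega$, including $\mathbb T$. The same holds for the two coordinate axes, on which $V(t)=0$.

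Any other circle subgroup is given by $at_1+bt_2\in\mathbb Z$, with $a,b$ nonzero and coprime. On $\Omega$, the values of $at_1+bt_2$ fill the open interval with center $(a+b)/2$ and radius $(|a|+|b|)/6$. This interval contains an integer unless $\{|a|,|b|\}=\{1,2\}$. Thus exactly four of these circles miss $\Omega$.

For a prime $\ell>5$, these four circles contain $4(\ell-1)$ nonzero $\ell$-torsion points. The orbits of these points miss $\Omega$, so each has $\gamma(t)=1$. By Theorem 3.3(i) and (T3), no other point contributes when $\ell\in\mathcal N_\varepsilon$ is large. ∎

## 5. Formulas for other types of curves

We begin with an arbitrary base curve.

*Proof of Theorem 1.5.* Fix $Q\in\mathcal X$, put $M=g^2+g+1$, and choose $m$ with $p^m>M$. For $f\in H^0(\mathcal X,\mathcal O(MQ))$, the rule $u\mapsto fu^{p^m}$ maps $\mathcal O(-Q)$ to itself. It induces a $p^m$-linear endomorphism $\Psi_f$ of the $g$-dimensional space $H^1(\mathcal X,\mathcal O(-Q))$.

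The map $f\mapsto\Psi_f$ is linear. Its source has dimension at least $g^2+2$, and its target has dimension $g^2$. Hence $\Psi_f=0$ for some nonconstant $f$.

Take $r=1$ and $f_1=f$. For small $\theta>0$ and $t=(1+\theta)/p^m$, we have $tM<1$ and $\theta M<1$. Therefore
$$\lfloor D(t)\rfloor=-Q,\qquad\lfloor D(p^mt)\rfloor=\operatorname{div}(f)-Q.$$
After multiplication by $f$, the map $\Phi_m(t)$ becomes $\Psi_f$. So $\rho_m$ vanishes on an open interval, and $c=0$.

Corollary 1.2 now gives $\gamma(\mathcal X_\ell)=\gamma(\mathcal X)$ for almost all primes. For $\ell>M$, the cover is totally ramified at $Q$, and hence irreducible. The assertion on the Prym variety follows because the $p$-rank is additive and invariant under isogeny. ∎

We next consider the maximal abelian cover of exponent $\ell$ of $\mathbb P^1\setminus\{a_1,\dots,a_r,\infty\}$. Its genus is asymptotic to $(r-1)\ell^r/2$.

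**Theorem 5.1.** *Let $r\ge3$, let $a_1,\dots,a_r\in\mathbb K$ be distinct, and let $f_i=x-a_i$. The polynomial of Corollary 1.2(i) has the form*
$$P(z)=\kappa z^{r-1}+(\text{terms of lower degree}),\qquad 0\le\kappa\le2^r-r-2.$$
*If the $a_i$ are algebraically independent over $\mathbb F_p$, then $\kappa=2^r-r-2$.*

*Proof.* For $t\in[0,1)^r$, put $s=\lceil\sum t_i\rceil$. Then $V(t)=H^1(\mathbb P^1,\mathcal O(-s\infty))$ has basis $x^{-1},\dots,x^{-(s-1)}$. It vanishes on the open simplex $\Delta=\{t\mid t_i>0,\ \sum t_i<1\}$, so $c=0$.

By Theorem 3.3(i) and (T3), we have $\kappa=\sum_Bc(B)$, where $B$ runs over any sufficiently large finite set of subtori of codimension one. Indeed, $\gamma$ is bounded, and the remaining exceptional cosets and the pairwise intersections of the $B$ contain $O(\ell^{r-2})$ points of $\mathbb T[\ell]$.

Write $B=\ker\xi$ with $\xi$ primitive. If $B$ meets $\Delta$, then $c(B)=0$. The values of $\sum\xi_it_i$ on $\Delta$ fill the open interval between $\min\{0,\xi_1,\dots,\xi_r\}$ and $\max\{0,\xi_1,\dots,\xi_r\}$. So $B$ misses $\Delta$ only if
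$$B=B_I=\Big\{t\ \Big|\ \sum_{i\in I}t_i\in\mathbb Z\Big\}$$
for a nonempty set $I\subseteq\{1,\dots,r\}$.

If $\#I$ is $1$ or $r$, then $s=1$ on a nonempty open subset of $B_I$, so $c(B_I)=0$. For each of the other $2^r-r-2$ sets $I$, we have $s=2$ on a nonempty open subset of $B_I$, so $c(B_I)\le1$. This proves the bound.

Now suppose that the $a_i$ are algebraically independent and that $2\le\#I\le r-1$. Choose a nonarchimedean absolute value on $\mathbb K$ with $|a_i|<1$ for $i\in I$ and $|a_i|>1$ for $i\notin I$. Let $t\in B_I^{(0)}$ have order prime to $p$, and put $w=\sum_{i\in I}t_i$. All $t_i$ are positive, so $w$ is an integer with $1\le w\le s-1$.

Take $h$ such that $p^h>s$ and $e=(p^h-1)t\in\mathbb Z^r$. The $(j,k)$ entry of $\Phi_h(t)$ is the coefficient of $x^{kp^h-j}$ in $f^e$. After division by $\prod_{i\notin I}(-a_i)^{e_i}$, the polynomial $f^e$ has integral coefficients and reduces to $x^{(p^h-1)w}$. The scaled matrix therefore reduces to the matrix whose only nonzero entry is a $1$ in position $(w,w)$.

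No iterate of $\Phi_h(t)$ can then vanish, so $\gamma(t)\ge1$. By Theorem 3.3(i), $c(B_I)=1$. ∎

## 6. A final remark

The proofs in Sections 2 and 3 do not use that $\mathcal X$ has dimension one. Let $\mathcal X$ be a normal projective variety and $\mathcal X_n$ its normalized Kummer cover, and replace $H^1$ by $H^i$. The same arguments give Theorem 1.1, Corollary 1.2 and Theorem 1.3 for the stable rank of Frobenius on $H^i(\mathcal X_n,\mathcal O)$, that is, for $\dim_{\mathbb F_p}H^i_{\text{ét}}(\mathcal X_n,\mathbb F_p)$.

Two matters are left open. We give no explicit bound for $N$. Also, when $g>0$, our method does not treat abelian covers that involve torsion line bundles of unbounded order, such as the maximal étale abelian covers of exponent $n$.

## Appendix A. The size of the sets $\mathcal N_\varepsilon$

Estimates of the following kind are familiar; compare [12]. We include proofs because we need a condition on all divisors of $n$ at once.

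**Lemma A.1.**

(i) *There are $O(L^{2\varepsilon})$ primes $\ell\le L$, $\ell\ne p$, with $\operatorname{ord}_\ell(p)<\ell^\varepsilon$. In particular, only $O(L^{2\varepsilon})$ primes up to $L$ lie outside $\mathcal N_\varepsilon$.*

(ii) *For each prime $\ell\ne p$, some $\mathcal N_\varepsilon$ contains all powers of $\ell$.*

*Proof.* The primes in (i) divide $\prod_{h\le L^\varepsilon}(p^h-1)$, whose logarithm is $O(L^{2\varepsilon})$. For (ii), $\operatorname{ord}_{\ell^j}(p)/\ell^j$ is a positive constant for large $j$. ∎

**Lemma A.2.** *Given $k\ge1$ and $\eta>0$, there is $\varepsilon>0$ with the following property. For every integer $L\ge1$, at most $\eta L^k$ tuples $(n_1,\dots,n_k)\in\{1,\dots,L\}^k$ have a least common multiple that is prime to $p$ and lies outside $\mathcal N_\varepsilon$.*

*Proof.* Choose a tuple uniformly at random, and let $n$ be its least common multiple. A prime power $u$ divides $n$ with probability at most $k/u$. Two distinct primes $\ell,\ell'$ both divide $n$ with probability at most $k^2/(\ell\ell')$. For $y>p$, consider the following events.

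(a) *Some prime $\ell>y$ satisfies $\ell^2\mid n$, or satisfies $\ell\mid n$ and $\operatorname{ord}_\ell(p)<\ell^{1/3}$.* By Lemma A.1(i), the probability is bounded by the tail of a convergent series.

(b) *There are primes $\ell<\ell'$ dividing $n$, with $\ell'>y$ and $m=\gcd(\ell-1,\ell'-1)>(\log\ell')^4$.* For given $m$, both primes are $1$ modulo $m$ and smaller than $\exp(m^{1/4})$. The reciprocals of such primes sum to at most $2m^{-3/4}$. So the probability is at most $4k^2\sum_{m>(\log y)^4}m^{-3/2}$.

(c) *For some $z>y$, the integer $n$ has more than $(\log z)^{1/3}$ distinct prime factors up to $z$.* The expected number of prime factors up to $\exp(2^j)$ is $O(kj)$. By Markov's inequality, the probability is $O\big(k\sum_{2^j>\log y}j2^{-j/3}\big)$.

Fix $y$ so large that these events have total probability below $\eta/2$, and so that
$$2(\log z)^{2/3}\log\log z\le\tfrac1{12}\log z\qquad\text{for all }z>y.$$
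The logarithm of the part of $n$ composed of primes up to $y$ has expectation at most $k\sum_{\ell\le y}(\log\ell)/(\ell-1)$. So there is $M>1$, independent of $L$, such that this part exceeds $M$ with probability below $\eta/2$.

Suppose that $p\nmid n$ and that none of these four events occurs. Write a divisor of $n$ as $d=d_0\ell_1\cdots\ell_s$, with $d_0\le M$ and primes $y<\ell_1<\dots<\ell_s$. If $s\ge1$, put $z=\ell_s$ and $o_i=\operatorname{ord}_{\ell_i}(p)$. Then
$$\operatorname{ord}_d(p)\ge\operatorname{lcm}(o_1,\dots,o_s)\ge\frac{\prod_io_i}{\prod_{i<j}\gcd(o_i,o_j)}\ge\frac{(\ell_1\cdots\ell_s)^{1/3}}{(\log z)^{2s^2}}\ge(\ell_1\cdots\ell_s)^{1/4}.$$
Hence $\operatorname{ord}_d(p)\ge(d/M)^{1/4}$, which also holds when $s=0$. So $n\in\mathcal N_\varepsilon$ for $\varepsilon=\min\{1/4,M^{-1/4}\}$. ∎
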